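\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\sn}{\mathsf n}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\proj}[1]{\vert #1\rangle\langle #1\vert}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title[Volume growth and stability of the bulk gap]{Volume growth and stability of the bulk gap for frustration-free quantum lattice systems}
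\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the bounded-degree graphs on which local topological quantum order protects the bulk gap of frustration-free quantum spin systems: they are exactly the graphs of subexponential volume growth. We prove stability on every metric space whose exponential growth rate is zero or sufficiently small compared with the gap, without assuming that the interaction terms commute. Conversely, every bounded-degree graph of exponential growth carries a model with a product ground state, exact local topological order and uniform local gaps, whose bulk gap is closed by arbitrarily weak on-site fields. On free groups and hyperbolic surface groups there are unstable models that are translation invariant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A gapped ground state represents a phase of matter only if its gap survives small perturbations applied everywhere in the system. For topologically ordered models, stability in this sense was proved by Bravyi, Hastings, and Michalakis \cite{BHM,BH}. Michalakis and Zwolak \cite{MZ} extended it to non-commuting frustration-free interactions, under a local gap condition and a condition of local topological quantum order (LTQO); see also \cite{NSY2}. Nachtergaele, Sims, and Young \cite{NSY} then proved stability of the bulk gap, that is, the gap of the GNS Hamiltonian of the infinite system, while allowing gapless edge modes. Their theorem applies on any metric space in which the volume of balls grows at most polynomially.

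This geometric hypothesis excludes trees, hyperbolic lattices, and the interaction graphs of many quantum codes. It has been relaxed for commuting models. Lavasani, Gullans, Albert, and Barkeshli \cite{LGAB} treated commuting projector Hamiltonians on graphs whose balls of radius $r$ have volume $O(\exp(r^{1-\epsilon}))$. De Roeck, Khemani, Li, O'Dea, and Rakovszky \cite{DKLOR}, and Yin and Lucas \cite{YL}, proved stability for large classes of stabilizer Hamiltonians on arbitrary graphs of bounded degree, including expanders. These results suggest that the growth condition might be unnecessary for general frustration-free models as well.

We show that a growth condition is necessary, and we find the optimal one. \emph{The stability theorem for the bulk gap holds on a connected graph of bounded degree if and only if the graph has subexponential growth} (Corollary~\ref{cor:dichotomy}). The positive half is quantitative. It also covers exponential growth at a rate that is small compared with the gap divided by the Lieb-Robinson velocity. After a change of metric it contains the stability theorems of \cite{NSY}, with less than half of the LTQO exponent required there. The negative half holds on every bounded-degree graph of exponential growth, and it uses only qubits, a product ground state, and on-site perturbations.

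The stability proof follows the plan of \cite{BH,MZ,NSY}: transport the perturbed ground state back to the unperturbed one, and then prove a relative form bound. The usual spectral flow \cite{HW,BMNS,NSY1} comes with subexponential locality estimates, which do not control a growth such as $\exp(r/\log r)$. Gaussian filters, as in \cite{HK}, give exponential locality. They lead to a non-unitary transformation in \cite{DS1} and to an approximate flow in \cite{BDFW}, while an exact exponentially local flow near non-interacting spins was obtained in \cite{DS2}. The tool we use is a Gaussian filter whose errors are corrected scale by scale.

The instability comes from focusing. When volumes grow exponentially, the effects of a weak field on a large sphere can add up to a large effect at the center, although each of them decays exponentially. The linear counterpart of this is known: $\ell^p$ spectra of graph Laplacians are independent of $p$ under uniformly subexponential growth but not in general \cite{BHK}, and a free subsemigroup makes the $\ell^1$ algebra of a group non-symmetric \cite{Jen}. To obtain an exact many-body level crossing we use product states and telescoping one-site terms, a device familiar from the kink states of the XXZ chain \cite{GW}.

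\section{Setting and statement of the results}\label{sec:main}

\subsection{Setting and notation}

Let $(\Gamma,d)$ be a countably infinite metric space, with closed balls $b_x(r)$. We assume that
\[
v(r)=\sup_{x\in\Gamma}|b_x(r)|<\infty\ \text{ for all } r\ge0,\qquad\text{and we set}\qquad \kappa=\limsup_{r\to\infty}\frac{\log v(r)}{r}.
\]
The growth is \emph{subexponential} if $\kappa=0$ and \emph{exponential} if $\kappa>0$. Graphs are always given their graph metric.

Each site carries a Hilbert space of finite dimension at least two. We write $\cA_X$ for the observables in a finite set $X$, $\cA^{\loc}$ for the union of these algebras, and $\cA$ for its norm closure. An interaction $\Phi$ assigns a self-adjoint $\Phi(Z)\in\cA_Z$ to each finite nonempty set $Z$. For $\mu>0$ let
\begin{equation}\label{eq:norm}
\|\Phi\|_\mu=\sup_{x\in\Gamma}\sum_{Z\ni x}|Z|\,e^{\mu\diam Z}\|\Phi(Z)\|.
\end{equation}

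For a self-adjoint operator $H$ that is bounded below, $\gap H$ denotes the difference between its two lowest min-max values. It is positive exactly when the bottom of the spectrum is a simple isolated eigenvalue, and it is then the distance from that eigenvalue to the rest of the spectrum. Under a bounded perturbation $B$ it changes by at most $2\|B\|$.

\begin{assumption}[Initial model and bulk gap]\label{ass:model}
There are $R\geq 0$, uniformly bounded observables $0\le h_x\in\cA_{b_x(R)}$, and a state $\omega_0$ with $\omega_0(h_x)=0$ for all $x\in\Gamma$. The GNS Hamiltonian $H_0$ of $\omega_0$ satisfies $\spec H_0\subset\{0\}\cup[\gamma_0,\infty)$ for some $\gamma_0>0$.
\end{assumption}

We regard $h$ as an interaction by grouping its terms according to their supports. The GNS representation is faithful, and we identify $\cA$ with its image. Let $\cH$ be the GNS space and $\Omega$ the cyclic vector. The subspace $\cA^{\loc}\Omega$ is a core for $H_0$, on which $H_0=\sum_x h_x$. For finite $\Lambda$, put
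\[
H_\Lambda=\sum_{x\in\Lambda:\ \supp h_x\subset\Lambda}h_x,
\]
and let $P_\Lambda$ be the projection onto $\ker H_\Lambda$. These projections decrease as $\Lambda$ increases. Given an interaction $\Phi$, the perturbed Hamiltonians are
\begin{equation}\label{eq:pert}
H(\Lambda,s)=H_0+sV_\Lambda,\qquad V_\Lambda=\sum_{Z\subset\Lambda}\Phi(Z).
\end{equation}
They implement on $\cH$ the dynamics generated by the corresponding perturbed interactions \cite[Section 5.4.1]{BR}. We denote by $\delta_s(A)=\sum_Z[h(Z)+s\Phi(Z),A]$, $A\in\cA^{\loc}$, the derivation of the extensively perturbed system.

\subsection{Main results}

We state the LTQO and local gap conditions in a form that is convenient for changing the metric.

\begin{assumption}[LTQO and local gaps]\label{ass:local}
There are finite sets $\Lambda(x,r)\supset b_x(r)$, non-decreasing in $r\geq0$, and constants $C_0$ and $0\le\kappa_1<\lambda$, such that the projections $P_{x,r}=P_{\Lambda(x,r)}$ satisfy
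\begin{align}
\|P_{x,r}AP_{x,r}-\omega_0(A)P_{x,r}\|&\le C_0e^{-\lambda r}\|A\| &&\text{for } A\in\cA_{b_x(r)},\label{eq:LTQO}\\
\sum_{x\in\Gamma}\|(1-P_{x,r})\psi\|^2&\le C_0e^{\kappa_1 r}\langle\psi,H_0\psi\rangle&&\text{for }\psi\in\dom H_0.\label{eq:LG}
\end{align}
\end{assumption}

The second condition is a consequence of local gaps. Suppose that $H_{\Lambda(x,r)}\ge\gamma_r(1-P_{x,r})$ for all $x$, and that each site lies in at most $m_r$ of the sets $\Lambda(x,r)$, $x\in\Gamma$. Then the left side of \eqref{eq:LG} is at most $(m_r/\gamma_r)\langle\psi,H_0\psi\rangle$.

As in \cite[Proposition 2.5]{NSY}, the kernel of $H_0$ is one-dimensional. Indeed, if $H_0\psi=0$ then $P_{x,r}\psi=\psi$ by \eqref{eq:LG}. Letting $r\to\infty$ in \eqref{eq:LTQO} gives $\langle\psi,A\Omega\rangle=\omega_0(A)\langle\psi,\Omega\rangle$ for all local $A$, so $\psi$ is a multiple of $\Omega$.

\begin{thm}[Stability uniformly in the perturbed region]\label{thm:finite}
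Suppose that Assumptions \ref{ass:model} and \ref{ass:local} hold and that, for some $\mu>0$,
\begin{equation}\label{eq:small}
\max\{\kappa,\kappa_1\}\le10^{-5}\,\frac{\mu\gamma_0}{\|h\|_\mu+\gamma_0}.
\end{equation}
Then there is $\beta>0$ such that, for every interaction with $\|\Phi\|_\mu\le1$, every finite $\Lambda$, and every real $s$ with $|s|\le s_0:=1/(4\beta)$,
\[
\gap H(\Lambda,s)\ge(1-\beta|s|)\gamma_0 .
\]
The constant $\beta$ depends only on $v$, $\mu$, $\|h\|_\mu$, $\gamma_0$, $C_0$, $\kappa_1$, and $\lambda$.
\end{thm}

We have not tried to optimize the numerical factor in \eqref{eq:small}. Let $\omega_s^\Lambda$ be the state on $\cA$ defined by the ground state vector of $H(\Lambda,s)$.

\begin{thm}[Stability of the bulk gap]\label{thm:infinite}
Under the hypotheses of Theorem \ref{thm:finite}, let $|s|\le s_0$. As $\Lambda\uparrow\Gamma$, the states $\omega_s^\Lambda$ converge in the weak-$*$ topology to a state $\omega_s$, and
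\begin{equation}\label{eq:gapineq}
\omega_s(A^*\delta_s(A))\ge(1-\beta|s|)\gamma_0\big(\omega_s(A^*A)-|\omega_s(A)|^2\big)\quad\text{for all }A\in\cA^{\loc}.
\end{equation}
Thus $\omega_s$ is a ground state whose GNS Hamiltonian has gap at least $(1-\beta|s|)\gamma_0$. Moreover, $\omega_s=\omega_0\circ\alpha_s$ for an automorphism $\alpha_s$ of $\cA$ such that, with constants $C,c>0$,
\[
\|[\alpha_s(A),B]\|\le C|X|\,\|A\|\|B\|e^{-c\,d(X,Y)}\quad\text{for }A\in\cA_X,\ B\in\cA_Y.
\]
\end{thm}

The polynomial setting is included, even though the assumptions above are phrased with exponentials.

\begin{cor}[Polynomial growth]\label{cor:poly}
Suppose that $v(r)\le C(1+r)^\nu$ and that Assumption \ref{ass:model} holds. Suppose also that for some $q>\chi\geq0$ and all integers $m\ge k\ge0$,
\begin{align*}
\|P_{b_x(m)}AP_{b_x(m)}-\omega_0(A)P_{b_x(m)}\|&\le C(1+k)^\nu(1+m-k)^{-q}\|A\|&&\text{for }A\in\cA_{b_x(k)},\\
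\sum_x\|(1-P_{b_x(m)})\psi\|^2&\le C(1+m)^\chi\langle\psi,H_0\psi\rangle&&\text{for }\psi\in\dom H_0.
\end{align*}
Then there is $p<\infty$ such that the conclusions of Theorems \ref{thm:finite} and \ref{thm:infinite} hold for all $\Phi$ with
\[
\sup_x\sum_{Z\ni x}(1+\diam Z)^p\|\Phi(Z)\|\le1,
\]
the commutator bound for $\alpha_s$ being replaced by a power law.
\end{cor}

In the notation of \cite{NSY}, the local gap assumption made there gives $\chi=\zeta+\alpha$. Its LTQO assumption implies ours with $q>2(\nu+\zeta+\alpha)$, and its stretched exponential perturbations have finite moments of every order $p$. Corollary \ref{cor:poly} therefore recovers the stability statements \cite[Theorems 2.8 and 2.9]{NSY}, and it only needs $q>\zeta+\alpha$.

We turn to the converse. Call a model satisfying Assumption \ref{ass:model} \emph{exactly ordered} if $\omega_0$ is a pure product state and there is $c_0>0$ such that
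\begin{enumerate}
\item[(i)] $H_\Lambda\ge c_0(1-P_\Lambda)$ for every finite $\Lambda$;
\item[(ii)] $P_{b_x(m)}AP_{b_x(m)}=\omega_0(A)P_{b_x(m)}$ whenever $A\in\cA_{b_x(k)}$ and $m\ge k+R$.
\end{enumerate}
Such a model satisfies the local gap and LTQO conditions in their strongest form.

\begin{thm}[Instability under exponential growth]\label{thm:unstable}
Let $\Gamma$ be a connected graph of bounded degree with $\kappa>0$. There are an exactly ordered model on $\Gamma$, with one qubit per site and $R=1$, and an on-site interaction $\Phi$, with $\|\Phi(\{x\})\|\le1$ and $\|\Phi(\{x\})\|\to0$ as $x\to\infty$, such that for every rational $s\neq0$:
\begin{enumerate}
\item[(i)] $\inf_\Lambda\gap H(\Lambda,s)=0$;
\item[(ii)] the GNS Hamiltonian of every ground state of $\delta_s$ has positive eigenvalues accumulating at zero.
\end{enumerate}
\end{thm}

The instability does not depend on inhomogeneity of the initial model.

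\begin{thm}[Instability of translation-invariant models]\label{thm:homog}
Let $\Gamma$ be a Cayley graph of a finitely generated group that contains a free subsemigroup on two generators. There are a translation-invariant, exactly ordered model on $\Gamma$ and a uniformly bounded finite-range interaction $\Phi$ such that, for every rational $s\ne0$, $\gap H(\Lambda,s)=0$ for some finite $\Lambda$.
\end{thm}

This applies to non-abelian free groups and hyperbolic surface groups, and also to some amenable groups, such as the lamplighter group.

To combine the two directions, call a model satisfying Assumption \ref{ass:model} \emph{admissible} if it has subexponential local gaps and exponential LTQO. This means that there are $\gamma(m)>0$ with $m^{-1}\log\gamma(m)\to0$, and $C,\lambda_0>0$, such that for all $x$, all integers $m\ge k\geq 0$, and all $A\in\cA_{b_x(k)}$,
\[
H_{b_x(m)}\ge\gamma(m)(1-P_{b_x(m)}),\qquad
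\|P_{b_x(m)}AP_{b_x(m)}-\omega_0(A)P_{b_x(m)}\|\le Cv(k)e^{-\lambda_0(m-k)}\|A\|.
\]

\begin{cor}[Characterization of the geometry]\label{cor:dichotomy}
For an infinite connected graph of bounded degree, the following are equivalent.
\begin{enumerate}
\item[(i)] The growth is subexponential.
\item[(ii)] Every admissible model satisfies the conclusions of Theorems \ref{thm:finite} and \ref{thm:infinite} for every $\mu>0$.
\item[(iii)] For every exactly ordered model and every bounded on-site $\Phi$, $\inf_\Lambda\gap H(\Lambda,s)>0$ for all sufficiently small $|s|$.
\end{enumerate}
\end{cor}

\begin{proof}
If $\kappa=0$, take $\Lambda(x,r)=b_x(2\lceil r\rceil)$. Assumption \ref{ass:local} then holds with $\lambda=\lambda_0/2$ and arbitrarily small $\kappa_1>0$, so \eqref{eq:small} can be met for every $\mu$. This shows that (i) implies (ii). Exactly ordered models are admissible, so (ii) implies (iii). By Theorem \ref{thm:unstable}, (iii) implies (i).
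\end{proof}

\begin{remk}
One quantitative question is not settled here. Fix a bound on the degree, and consider exactly ordered models with $R=1$ and $\sup_x\|h_x\|=1$. Theorem \ref{thm:finite} gives stability when $\kappa$ is at most a small multiple of $\gamma_0$. After normalization, the models of Theorem \ref{thm:unstable} have $\kappa\le C\sqrt{\gamma_0}$. We do not know the order of the critical growth rate between these two bounds. We also do not treat the splitting of degenerate finite-volume ground states, which is addressed for commuting models in \cite{LGAB,DKLOR,YL}.
\end{remk}

\section{Quasi-locality and the generator of the flow}\label{sec:ql}

In Sections \ref{sec:ql}--\ref{sec:form} we work under the hypotheses of Theorem \ref{thm:finite}. By rescaling distances and energies, we may assume that
\[
\mu=1,\qquad\|h\|_1+\gamma_0=1.
\]
We fix the two rates
\begin{equation}\label{eq:rates}
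\theta=\gamma_0/512,\qquad a=\theta/4,\qquad\text{and note that}\quad\max\{\kappa,\kappa_1\}<a/32
\end{equation}
by \eqref{eq:small}. The letter $C$ denotes constants that depend only on the data listed in Theorem \ref{thm:finite}. We will use repeatedly that $v(r)\le Ce^{ur}$ for any fixed $u>\kappa$.

\subsection{Quasi-locality estimates}

Let $\Pi_{x,r}$ be the conditional expectation onto $\cA_{b_x(r)}$ with respect to the tracial state. It is obtained by averaging over unitaries supported outside $b_x(r)$. Hence $\|A-\Pi_{x,r}A\|$ is at most the supremum of $\|[A,B]\|$ over such unitaries $B$, and at most twice the distance from $A$ to $\cA_{b_x(r)}$. For $u>0$ put
\[
\|A\|_{x,u}=\|A\|+\sup_{r\ge0}e^{ur}\|A-\Pi_{x,r}A\|.
\]

We use the following Lieb-Robinson bound \cite{HK}. If $\tau_t$ is generated by an interaction $\Theta$ with $\|\Theta\|_u\le M$, then
\begin{equation}\label{eq:LR}
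\|[\tau_t(A),B]\|\le2|X|\,\|A\|\|B\|e^{2M|t|-u\,d(X,Y)}\quad\text{for }A\in\cA_X,\ B\in\cA_Y.
\end{equation}
It holds on any metric space: in the usual iteration, the chains of $n$ overlapping sets joining $X$ to $Y$ have total weight at most $|X|M^ne^{-u\,d(X,Y)}$. The same iteration applies to interactions that depend continuously on time, and to the inverse evolution, if $\|\Theta(Z)\|$ is replaced by its supremum over time in \eqref{eq:norm}; see \cite[Section III]{NSY1}.

For $A\in\cA_{b_x(r)}$, \eqref{eq:LR} gives
\begin{equation}\label{eq:LRloc}
\|(\id-\Pi_{x,2r})\tau_t(A)\|\le2v(r)\|A\|e^{2M|t|-ur}.
\end{equation}
Applying this to $\Pi_{x,r/2}A$, we find for general $A$ that
\begin{equation}\label{eq:LRtail}
\|(\id-\Pi_{x,r})\tau_t(A)\|\le C\|A\|_{x,u}\,e^{2M|t|-ur/4},\qquad\text{provided }\kappa<u/2.
\end{equation}

\subsection{Gaussian averages}

For the rest of this section, let $H=H_0+\sum_Z\Phi(Z)$, where $\Phi$ has finitely many terms, and suppose that
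\begin{equation}\label{eq:standing}
\|h+\Phi\|_1\le1,\qquad\gap H\ge\gamma_0/2.
\end{equation}
Let $E$, $\Psi$, and $\omega$ be the ground state energy, unit vector, and state of $H$. Write $G=H-E$ and $\tau_t(A)=e^{itH}Ae^{-itH}$. For $A\in\cA_X$ we have $\|[H,A]\|\le2|X|\|A\|$.

For $r\ge1$, let $\bE_r$ denote the average over a centered Gaussian variable $t$ with variance $\sigma_r^2=r/(8\gamma_0)$, and let $\bP_r$ be its law. Then $\sigma_r\ge1/4$, and
\begin{equation}\label{eq:gauss}
\bP_r(|t|>r/16)\le2e^{-8\theta r},\qquad\bE_r\,e^{ity}=e^{-\sigma_r^2y^2/2}\le e^{-8\theta r}\quad\text{for }y\ge\gamma_0/2.
\end{equation}
The map $T_r(A)=\bE_r\,\tau_t(A)$ is positive and unital. From \eqref{eq:gauss}, and from \eqref{eq:LRloc} for $|t|\le r/16$, we obtain
\begin{align}
\|T_r(A)\Psi-\omega(A)\Psi\|&\le e^{-8\theta r}\|A\|&&\text{for }A\in\cA,\label{eq:T1}\\
\|(\id-\Pi_{x,2r})T_r(A)\|&\le6v(r)e^{-8\theta r}\|A\|&&\text{for }A\in\cA_{b_x(r)}.\label{eq:T2}
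\end{align}

The next lemma shows that a local observable which is small on $\Psi$ can be replaced by one which is small in norm. The support doubles, and the error on $\Psi$ is of higher order.

\begin{lemma}\label{lem:clip}
Let $r\ge1$, and let $D\in\cA_{b_x(r)}$ be self-adjoint with $\|D\|\le1$ and $\|D\Psi\|\le e^{-\theta r}$. There is a self-adjoint $D'\in\cA_{b_x(2r)}$ such that
\[
\|D'\|\le C\big(r\,v(r)\big)^{1/3}e^{-2\theta r/3},\qquad\|(D-D')\Psi\|\le7v(r)e^{-6\theta r}.
\]
\end{lemma}

\begin{proof}
Put $\varepsilon=e^{-\theta r}$ and $M=\Pi_{x,2r}T_r(D^2)\ge0$. Fix a continuous function $f:[0,\infty)\to[0,1]$ that equals $1$ on $[0,2\varepsilon^2]$ and $0$ on $[3\varepsilon^2,\infty)$. Define
\[
F=f(M),\qquad D'=D-(1-F)D(1-F)=DF+FD(1-F).
\]
The number $m=\omega(D^2)$ is at most $\varepsilon^2$, so $1-f(y)\le|y-m|/\varepsilon^2$ for all $y\ge0$. By \eqref{eq:T1} and \eqref{eq:T2},
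\[
\|(D-D')\Psi\|\le\|(1-F)\Psi\|\le\varepsilon^{-2}\|(M-m)\Psi\|\le7v(r)e^{-6\theta r}.
\]

Since $\|D'\|\le2\|DF\|$, it remains to estimate $y=\|D\varphi\|\le1$, where $\varphi=F\varphi_0$ and $\|\varphi_0\|=1$. From $FMF\le3\varepsilon^2$ and \eqref{eq:T2},
\[
\bE_r\|\tau_t(D)\varphi\|^2=\langle\varphi,T_r(D^2)\varphi\rangle\le3\varepsilon^2+6v(r)e^{-8\theta r}\le C\varepsilon^2.
\]
On the other hand, $\|\tau_t(D)-D\|\le2v(r)|t|$. Thus $\|\tau_t(D)\varphi\|\ge y/2$ whenever $|t|\le y/(4v(r))$. This interval lies in $[-\sigma_r,\sigma_r]$, so its probability is at least $y/(10v(r)\sigma_r)$. Therefore $y^3\le Cv(r)\sigma_r\varepsilon^2$, which gives the norm bound.
\end{proof}

\subsection{The generator}

\begin{prop}\label{prop:gen}
Assume \eqref{eq:standing}. Let $A$ be self-adjoint, with $\omega(A)=0$ and $\|A\|_{x,1}\le4$. There is a self-adjoint $K\in\cA$ such that
\[
K\Psi=iG^{-1}A\Psi,\qquad\|K\|_{x,a}\le C,
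\]
where the inverse is taken on $\Psi^\perp$. If $A$ and the finitely many terms of $\Phi$ depend continuously on a parameter, and the hypotheses hold for each of its values, then $K$ can be chosen norm continuous in that parameter.
\end{prop}

\begin{proof}
Write $\xi=iG^{-1}A\Psi$. For $r\ge1$ define the self-adjoint observables
\[
I_r=\bE_r\int_0^t\tau_u(A)\,du,\qquad B_r=\Pi_{x,r}I_r.
\]
Then $I_r\Psi=(1-e^{-\sigma_r^2G^2/2})\xi$, and $\|B_r\|\le4\sigma_r\le C_1r$ for a constant $C_1\ge1$. We use \eqref{eq:LRtail} when $|t|\le r/16$, and the Cauchy-Schwarz inequality with \eqref{eq:gauss} otherwise, to get
\[
\|I_r-B_r\|\le C\sigma_r\big(e^{-r/8}+e^{-4\theta r}\big).
\]
Consequently,
\begin{equation}\label{eq:Br}
\|B_r\Psi-\xi\|\le Ce^{-3\theta r}.
\end{equation}

Let $r_n=2^nr_0$, with $r_0\ge1$ large. We construct self-adjoint $K_n\in\cA_{b_x(r_n)}$ such that
\begin{equation}\label{eq:induct}
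\|K_n\Psi-\xi\|\le e^{-\theta r_n},\qquad\|K_{n+1}-K_n\|\le e^{-\theta r_n/2}.
\end{equation}
We first require of $r_0$ that $\sum_ne^{-\theta r_n/2}\le1$, and that the right side of \eqref{eq:Br} be at most $e^{-\theta r}$ for $r\ge r_0$. Start with $K_0=B_{r_0}$.

Suppose that $K_0,\dots,K_n$ have been constructed, and put $r=r_n$. Then $\|K_n\|\le C_1r_0+1$. Hence $D=(B_r-K_n)/(3C_1r)$ satisfies the hypotheses of Lemma \ref{lem:clip}. Set $K_{n+1}=K_n+3C_1rD'$. The lemma and \eqref{eq:Br} give
\begin{align*}
\|K_{n+1}\Psi-\xi\|&\le Ce^{-3\theta r}+21C_1r\,v(r)e^{-6\theta r},\\
\|K_{n+1}-K_n\|&\le Cr\big(r\,v(r)\big)^{1/3}e^{-2\theta r/3}.
\end{align*}
The constants here do not depend on $n$ or $r_0$. Since $\kappa<\theta/2$, the right sides are at most $e^{-2\theta r}$ and $e^{-\theta r/2}$, respectively, for all $r\geq r_0$ once $r_0$ is large enough. This proves \eqref{eq:induct}.

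The limit $K=\lim_nK_n$ satisfies $K\Psi=\xi$. For $r_n\le r<r_{n+1}$ we have $K_n\in\cA_{b_x(r)}$ and
\[
\|K-K_n\|\le Ce^{-\theta r_n/2}\le Ce^{-ar}.
\]
This gives $\|K\|_{x,a}\le C$. Finally, each $K_n$ is built from $A$ and the dynamics by Gaussian integration, conditional expectations, algebraic operations, and fixed continuous functions. By Duhamel's formula it is continuous in the parameter, and the convergence in \eqref{eq:induct} is uniform.
\end{proof}

\subsection{On domains}\label{sec:domains}

Let $\cD$ consist of those $B\in\cA$ that map $\dom H_0$ into itself and for which $[H_0,B]$ extends to an element of $\cA$. It contains $\cA^{\loc}$. Since $H_0$ is closed, $\cD$ is a Banach algebra with the norm $\|B\|+\|[H_0,B]\|$.

Decompose the observable $K$ of Proposition \ref{prop:gen} as
\begin{equation}\label{eq:tele}
K=\sum_{n\ge0}K^{(n)},\qquad K^{(n)}=(\Pi_{x,n}-\Pi_{x,n-1})K,\qquad\|K^{(n)}\|\le Ce^{-an},
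\end{equation}
with the convention $\Pi_{x,-1}=0$. As $\|[H_0,K^{(n)}]\|\le Cv(n)e^{-an}$, the series converges in $\cD$, uniformly in any parameter. Thus $K\in\cD$, and it is continuous in the norm of $\cD$.

Expand $[H,K]$ into commutators of $K^{(n)}$ with the terms of $h+\Phi$. Those with $n\le r/2$ and $\diam Z\le r/2$ are supported in $b_x(r)$. The others have total norm at most
\[
C\sum_{n>r/2}v(n)e^{-an}+Ce^{-r/2}\sum_{n\ge0}v(n)e^{-an}\le Ce^{-ar/4}.
\]
It follows that
\begin{equation}\label{eq:comm}
\|[H,K]\|_{x,a/4}\le C.
\end{equation}

\section{The unitarily transformed Hamiltonian}\label{sec:transform}

As long as the gap stays open, the perturbed Hamiltonian is unitarily equivalent, up to a constant, to $H_0$ plus exponentially local terms that each annihilate $\Omega$. We obtain these terms by differentiating along the flow.

\begin{prop}\label{prop:transform}
Let $\|\Phi\|_1\le1$, let $\Lambda$ be finite, and let $0\le s_1\le\gamma_0$. Suppose that $\gap H(\Lambda,s)\ge\gamma_0/2$ for $0\le s\le s_1$, and denote the ground state energy by $E(s)$. There are norm continuous families of unitaries $U(s)\in\cA$ and of self-adjoint observables $y_x(s)$, $x\in\Lambda$, such that for $0\le s\le s_1$:
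\begin{enumerate}
\item[(i)] $U(s)\Omega$ is the ground state of $H(\Lambda,s)$. The automorphism $\alpha_s^\Lambda(A)=U(s)^*AU(s)$ and its inverse satisfy \eqref{eq:LR} with $t=s$, $u=a/4$, and $M=C$.
\item[(ii)] $y_x(s)\Omega=0$ and $\|y_x(s)\|_{x,a/16}\le C$.
\item[(iii)] $U(s)$ maps $\dom H_0$ onto itself, and
\[
U(s)^*\big(H(\Lambda,s)-E(s)\big)U(s)=H_0+\int_0^s\sum_{x\in\Lambda}y_x(s')\,ds'.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Choose a point $x(Z)\in Z$ for every $Z\subset\Lambda$, and let $V_x$ be the sum of the $\Phi(Z)$ with $x(Z)=x$. Then $V_\Lambda=\sum_{x\in\Lambda}V_x$, and $A_x(s)=V_x-\omega_s^\Lambda(V_x)$ satisfies $\|A_x(s)\|_{x,1}\le4$. The conditions \eqref{eq:standing} hold for $H(\Lambda,s)$. Let $K_x(s)$ be the observable associated with $A_x(s)$ by Proposition \ref{prop:gen}. Put $K(s)=\sum_{x\in\Lambda}K_x(s)$, and solve
\[
U'(s)=iK(s)U(s),\qquad U(0)=1.
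\]
By Section \ref{sec:domains}, $U$ and $U^*$ are continuously differentiable with values in $\cD$. In particular, both preserve $\dom H_0$.

Write $G(s)=H(\Lambda,s)-E(s)$. By perturbation theory for a simple isolated eigenvalue \cite{Kato}, $E'(s)=\omega_s^\Lambda(V_\Lambda)$, and there is a differentiable unit ground state vector with $\Psi(0)=\Omega$ and
\begin{equation}\label{eq:Psi}
\Psi'(s)=-G(s)^{-1}\sum_xA_x(s)\Psi(s)=iK(s)\Psi(s).
\end{equation}
Hence $\Psi(s)=U(s)\Omega$. The decomposition \eqref{eq:tele} writes $K(s)$ as an interaction with terms on the balls $b_x(n)$. Its norm \eqref{eq:norm} at rate $a/4$, with the supremum over $s$ taken termwise, is at most
\[
C\sum_{n\ge0}v(n)^2e^{an/2}e^{-an}<\infty.
\]
This proves (i).

Next define
\[
w_x(s)=A_x(s)+i[H(\Lambda,s),K_x(s)],\qquad y_x(s)=\alpha_s^\Lambda(w_x(s)).
\]
These are self-adjoint and continuous in $s$. By the choice of $K_x(s)$,
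\[
w_x(s)\Psi(s)=A_x(s)\Psi(s)+iG(s)K_x(s)\Psi(s)=0,
\]
so $y_x(s)\Omega=0$. By \eqref{eq:comm}, $\|w_x(s)\|_{x,a/4}\le C$, and \eqref{eq:LRtail} now gives (ii).

Finally, the operator
\[
U^*GU-H_0=U^*[H_0,U]+U^*(sV_\Lambda-E)U
\]
is bounded, vanishes at $s=0$, and is continuously differentiable in norm. Its derivative is
\[
U^*\big(V_\Lambda-E'+i[H(\Lambda,s),K]\big)U=\sum_{x\in\Lambda}y_x(s).
\]
This is (iii).
\end{proof}

\section{Proving stability via a relative form bound}\label{sec:form}

\subsection{The form bound}

The following is a variant of the form bounds in \cite{MZ} and \cite[Theorem 5.1]{NSY}. Applying LTQO to the absolute value of each term avoids taking a square root of the LTQO error.

\begin{prop}\label{prop:form}
Let $y_x$ be finitely many self-adjoint observables, indexed by distinct sites, with $y_x\Omega=0$ and $\|y_x\|_{x,a/16}\le1$. Then
\[
\sum_x|\langle\psi,y_x\psi\rangle|\le C\langle\psi,H_0\psi\rangle\quad\text{for all }\psi\in\dom H_0.
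\]
\end{prop}

\begin{proof}
For positive operators, $\|A^{1/2}-B^{1/2}\|\le\|A-B\|^{1/2}$. This follows from operator monotonicity of the square root and the inequality $A\le(B^{1/2}+\|A-B\|^{1/2})^2$. With $y_{x,k}=\Pi_{x,k}y_x$ we get
\[
\big\||y_x|-|y_{x,k}|\big\|\le\|y_x^2-y_{x,k}^2\|^{1/2}\le\sqrt2\,e^{-ak/32}.
\]
Since $\omega_0(|y_x|)=0$, applying \eqref{eq:LTQO} to $|y_{x,k}|$ yields
\[
\big\|P_{x,k}|y_x|P_{x,k}\big\|\le C_0e^{-\lambda k}+2\sqrt2\,e^{-ak/32}\le Ce^{-\lambda'k},\qquad\lambda'=\min\{\lambda,a/32\}>\kappa_1.
\]
Thus $z_x=|y_x|^{1/2}$ satisfies $\|z_xP_{x,k}\|\le Ce^{-\lambda'k/2}$. The projections $P_{x,k}$ decrease with $k$, so we have the norm convergent expansion
\[
z_x=z_x(1-P_{x,0})+\sum_{k\ge0}z_xP_{x,k}(1-P_{x,k+1}).
\]
Minkowski's inequality and \eqref{eq:LG} give
\begin{align*}
\Big(\sum_x\|z_x\psi\|^2\Big)^{1/2}
&\le C\sum_{k\ge0}e^{-\lambda'k/2}\Big(\sum_x\|(1-P_{x,k})\psi\|^2\Big)^{1/2}\\
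&\le C\sum_{k\ge0}e^{-(\lambda'-\kappa_1)k/2}\langle\psi,H_0\psi\rangle^{1/2}.
\end{align*}
The series converges, and $|\langle\psi,y_x\psi\rangle|\le\|z_x\psi\|^2$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:finite} and \ref{thm:infinite} and of Corollary \ref{cor:poly}}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Replacing $\Phi$ by $-\Phi$ if necessary, we consider $s\ge0$. By Propositions \ref{prop:transform} and \ref{prop:form}, there is a constant $\beta\ge1/\gamma_0$, independent of $\Lambda$ and $\Phi$, with the following property. If $s_1\le\gamma_0$ and the gap is at least $\gamma_0/2$ on $[0,s_1]$, then
\[
U(s)^*\big(H(\Lambda,s)-E(s)\big)U(s)\ge(1-\beta s)H_0\quad\text{for }0\le s\le s_1.
\]
The left side annihilates $\Omega$. For $\beta s<1$ it follows that $\gap H(\Lambda,s)\ge(1-\beta s)\gamma_0$.

Now let $s_1$ be the largest number in $[0,s_0]$ such that the gap is at least $\gamma_0/2$ on $[0,s_1]$. The bound just proved gives $\gap H(\Lambda,s_1)\ge3\gamma_0/4$. The gap is continuous in $s$, so $s_1=s_0$.
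\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Let $\Lambda\subset\Lambda'$ be finite, and interpolate linearly between $H(\Lambda,s)$ and $H(\Lambda',s)$. Theorem \ref{thm:finite} applies to every interpolating interaction, so \eqref{eq:standing} holds along the whole path. The derivative of the Hamiltonian is the sum of $s\Phi(Z)$ over $Z\subset\Lambda'$ with $Z\not\subset\Lambda$. Assign each such $Z$ to a point of $Z\setminus\Lambda$. As in \eqref{eq:Psi}, the ground state then moves with a generator $\sum_{x\in\Lambda'\setminus\Lambda}K_x$, where $\|K_x\|_{x,a}\le C$. For $A\in\cA_X$, the derivative of the expectation of $A$ is bounded by $\sum_x\|[A,K_x]\|$. Therefore
\[
|\omega_s^{\Lambda'}(A)-\omega_s^\Lambda(A)|\le C\|A\|\sum_{x\notin\Lambda}e^{-a\,d(x,X)}.
\]
Since $\kappa<a$, the right side is the tail of a convergent series. This proves that the limit $\omega_s$ exists.

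By Theorem \ref{thm:finite}, applied to the vector $A\Psi(s)$, the inequality \eqref{eq:gapineq} holds with $\omega_s^\Lambda$ in place of $\omega_s$ and $[H(\Lambda,s),A]$ in place of $\delta_s(A)$. These commutators converge in norm to $\delta_s(A)$, and \eqref{eq:gapineq} follows.

For local $A$, Proposition \ref{prop:transform}(i) shows that the observables $\alpha_s^\Lambda(A)$ and $(\alpha_s^\Lambda)^{-1}(A)$ can be approximated in finite-dimensional subalgebras, uniformly in $\Lambda$. They therefore form precompact sets. By a diagonal argument, both families of maps converge pointwise on $\cA$ along some sequence $\Lambda_n\uparrow\Gamma$. The limits are mutually inverse automorphisms. The first one, $\alpha_s$, inherits the commutator bound and satisfies $\omega_s=\omega_0\circ\alpha_s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
Here we return to the original units. Choose $M\ge1$ with $M(q-\chi)>\nu$. For $L\ge1$, consider the metric
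\[
d'=L\log(1+d/L).
\]
Since $d'\le d$, the norm $\|h\|_1$ computed with $d'$ is at most its value for $d$. A $d'$-ball of radius $r$ is a $d$-ball of radius $L(e^{r/L}-1)$, so the growth rate for $d'$ is at most $\nu/L$. Let $\Lambda(x,r)$ be the $d$-ball of radius $\lceil3Le^{Mr/L}\rceil$ about $x$. Assumption \ref{ass:local} then holds for $d'$, with
\[
\lambda=\frac{Mq-\nu}{L}>\frac{M\chi}{L}=\kappa_1.
\]
For $L$ large, \eqref{eq:small} holds with $\mu=1$. Finally, the weight $|Z|e^{\diam'Z}$ is at most a constant times $(1+\diam Z)^{\nu+L}$, so we may take $p=\nu+L$.
\end{proof}

\section{Instability on graphs of exponential growth}\label{sec:unstable}

This section is independent of the previous three. We write $\sn=\proj{1}$ for the occupation number of a qubit, and $\ket{\mathbf 0}$ for the vector in which all qubits under consideration are in the state $\ket0$. The state $\omega_0$ is the corresponding infinite product state.

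Both models below have the following form. Each $h_x$ acts on a set of qubits in $b_x(R)$ that includes all qubits at $x$, and on this set
\begin{equation}\label{eq:form}
h_x\ket{\mathbf 0}=0,\qquad h_x\ge c_0(1-\proj{\mathbf 0}),
\end{equation}
with $c_0>0$ independent of $x$. Such a model is exactly ordered, with $\gamma_0\ge c_0$. Indeed, the projections $1-\proj{\mathbf 0}$ in \eqref{eq:form} commute with each other and have the same kernels as the $h_x$. This gives the bulk gap and the gaps of all $H_\Lambda$. Moreover, every vector in $\ker H_{b_x(k+R)}$ has all qubits of $b_x(k)$ in the state $\ket0$.

\begin{lemma}\label{lem:penalty}
Let $D$ be a self-adjoint matrix with $D\ket{\mathbf 0}=0$, and let $Q$ be the projection onto a subspace $S$ that contains $\ket{\mathbf 0}$. Suppose that $\langle\psi,D\psi\rangle\ge2c_0\|\psi\|^2$ for all $\psi\in S$ orthogonal to $\ket{\mathbf 0}$. If $L\ge\|D\|^2/c_0+\|D\|+c_0$, then $D+L(1-Q)$ satisfies \eqref{eq:form}.
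\end{lemma}

\begin{proof}
For $\psi\perp\ket{\mathbf 0}$, let $u=\|Q\psi\|$ and $w=\|(1-Q)\psi\|$. Then
\[
\langle\psi,D\psi\rangle\ge2c_0u^2-2\|D\|uw-\|D\|w^2\ge c_0u^2-\big(\|D\|^2/c_0+\|D\|\big)w^2.
\]
Adding $Lw^2$ gives at least $c_0\|\psi\|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unstable}}

Let $\Delta$ be the maximal degree of $\Gamma$, and put $\eta=\min\{1,e^{\kappa/4}-1\}$. Exponential growth enters only through the next lemma.

\begin{lemma}\label{lem:tree}
Let $F\subset\Gamma$ be finite and let $0<\varepsilon<1$. There are a finite subtree $T$ of $\Gamma\setminus F$, with root $o$, and numbers $p_x\in(0,1]$, $x\in T$, such that $p_o=1$, $p_y\le\varepsilon$ at each leaf $y$, and
\begin{equation}\label{eq:flow}
\sum_{y\text{ child of }x}p_y=(1+\eta)p_x\quad\text{at each vertex $x$ that is not a leaf.}
\end{equation}
\end{lemma}

\begin{proof}
For arbitrarily large $n$, some sphere of radius $n$ has at least $e^{\kappa n/2}$ sites, since otherwise the growth rate would be at most $\kappa/2$. Take a tree of geodesics from the center to the sites of such a sphere. Removing $F$ splits it into at most $1+\Delta|F|$ rooted subtrees. One of them contains
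\[
N\ge\frac{e^{\kappa n/2}-|F|}{1+\Delta|F|}
\]
sites of the sphere. Keep only these sites and their ancestors in that subtree.

Let $N_x$ be the number of leaves descending from $x$, a leaf counting as its own descendant, and let $|x|\le n$ be the depth of $x$. The numbers $\tilde p_x=(1+\eta)^{|x|}N_x/N$ satisfy \eqref{eq:flow}. They equal $1$ at the root, and at the leaves they are at most $e^{\kappa n/4}/N$, which is less than $\varepsilon$ for large $n$. Choose $o$ to maximize $\tilde p$. Let $T$ be the tree of descendants of $o$, and put $p_x=\tilde p_x/\tilde p_o$.
\end{proof}

\subsubsection{A level crossing on one tree}

Given such a tree, put
\[
\varphi_x=\sqrt{1-p_x}\,\ket0+\sqrt{p_x}\,\ket1,\qquad\sn_x'=1-\proj{\varphi_x},
\]
so that $\|\sn_x'-\sn_x\|=\sqrt{p_x}$. For a vertex $x$ that is not a leaf, consider the qubits at $x$ and at its children. Let $\phi_x$ be the product of the vectors $\varphi$ on these qubits, and let $Q_x$ project onto the span of $\ket{\mathbf 0}$ and $\phi_x$. Define
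\[
D_x=\sum_{y\text{ child of }x}\sn_y-\sn_x.
\]
By \eqref{eq:flow},
\[
\langle\phi_x,D_x\phi_x\rangle=\eta p_x,\qquad 1-|\langle\mathbf 0,\phi_x\rangle|^2\le p_x+\sum_{y\text{ child of }x}p_y=(2+\eta)p_x.
\]
Since $D_x\ket{\mathbf 0}=0$, the expectation of $D_x$ in a unit vector of the span orthogonal to $\ket{\mathbf 0}$ is the ratio of the two left sides. It is therefore at least $\eta/(2+\eta)$. Put
\[
c_0=\frac{\eta}{2(2+\eta)},\qquad L=\frac{\Delta^2}{c_0}+\Delta+c_0,\qquad h_x=D_x+L(1-Q_x),
\]
and let $h_y=\sn_y$ at the leaves. By Lemma \ref{lem:penalty} all these terms satisfy \eqref{eq:form}, with constants that do not depend on the tree.

The sum of the $D_x$ telescopes, giving
\[
H_T=\sum_{x\in T}h_x=L\sum_{x\text{ not a leaf}}(1-Q_x)+2\sum_{y\text{ leaf}}\sn_y-\sn_o.
\]
Perturb it by the on-site field
\[
W_T=2\sum_{y\text{ leaf}}(\sn_y'-\sn_y),
\]
whose terms have norm at most $2\sqrt\varepsilon$.

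Because $\varphi_o=\ket1$, both $\ket{\mathbf 0}$ and $\phi_o$ are eigenvectors of $\sn_o$. Thus $\sn_o$ commutes with $Q_o$, and hence with $H_T+\sigma W_T$ for every $\sigma$. Let $E_j(\sigma)$ be the lowest energy in the sector $\sn_o=j$. At $\sigma=0$ we have $E_0=0$ and $E_1\ge c_0$. At $\sigma=1$,
\[
H_T+W_T=L\sum_{x\text{ not a leaf}}(1-Q_x)+2\sum_{y\text{ leaf}}\sn_y'-\sn_o.
\]
This is non-negative in the sector $\sn_o=0$, while $\bigotimes_{x\in T}\varphi_x$ is an eigenvector with eigenvalue $-1$. So $E_1(1)<E_0(1)$, and the two levels cross at some $\sigma\in(0,1)$. By continuity, $\gap(H_T+\sigma W_T)$ takes every value in $(0,c_0)$ as $\sigma$ ranges over $(0,1)$.

\subsubsection{The infinite system}

Let $(s_i)_{i\ge1}$ be a sequence of nonzero rationals in which each nonzero rational occurs infinitely often. By Lemma \ref{lem:tree}, we can choose pairwise disjoint trees $T_i$ such that the terms of $W_{T_i}$ have norm at most $|s_i|/i$. Define $h_x$ as above on each tree, and put $h_x=\sn_x$ at all other sites. This model satisfies \eqref{eq:form} with $R=1$.

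Choose $\sigma_i\in(0,1)$ with $\gap(H_{T_i}+\sigma_iW_{T_i})=c_0/(2i)$. Let $\Phi$ be the on-site interaction that equals $(\sigma_i/s_i)W_{T_i}$ on $T_i$ and vanishes elsewhere. Its terms on $T_i$ have norm at most $1/i$.

Fix a rational $s\ne0$, and let $i$ be one of the infinitely many indices with $s_i=s$. No term of $h+s\Phi$ couples $T_i$ to its complement, and the Hamiltonian of this block is $H_{T_i}+\sigma_iW_{T_i}$. Hence $\gap H(T_i,s)\le c_0/(2i)$, which proves (i).

Let $\psi_0$ and $\psi_1$ be normalized ground and first excited eigenvectors of the block. Any ground state $\omega$ of $\delta_s$ restricts to a ground state of the block, and so it is given by $\psi_0$ on $\cA_{T_i}$. The observable $A=\vert\psi_1\rangle\langle\psi_0\vert$ satisfies $\omega(A^*A)=1$ and $\delta_s(A)=(c_0/(2i))A$. Therefore $c_0/(2i)$ is an eigenvalue of the GNS Hamiltonian of $\omega$. This proves (ii). \qed

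\subsection{Proof of Theorem \ref{thm:homog}}

If two elements generate a free subsemigroup, then so do any three distinct words of length two in them. Call three such elements $a_0,a_1,a_2$. Distinct words in the $a_j$, including the empty word, represent distinct group elements. We denote the identity by $o$.

\subsubsection{The model}

Place four qubits $(g,0),(g,1),(g,2),(g,*)$ at each group element $g$. We call $(g,0),(g,1),(g,2)$ the \emph{inputs} of $g$, the qubits $(ga_j,j)$, $j=0,1,2$, its \emph{outputs}, and $(g,*)$ its \emph{switch}. On the six inputs and outputs of $g$, define
\[
D=\sum_{\text{outputs}}\sn-\sum_{\text{inputs}}\sn.
\]
Let $\varphi(t)=\ket0+t\ket1$, $\varrho=3/4$, and $z=e^{2\pi i/3}$. For $l\in\{0,1,2\}$ and $t\in\mathbb C$, let $\phi_l(t)$ be the product vector with $\varphi(t)$ on input $l$, $\ket0$ on the other two inputs, and $\varphi(\varrho z^{lj}t)$ on output $j$. Let $S$ be the span of all these vectors, and $Q$ the projection onto $S$.

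We claim that $D$ is positive definite on the orthogonal complement of $\ket{\mathbf 0}$ in $S$. This space is spanned by the coefficients $\phi_{l,k}$ of $t^k$ in $\phi_l(t)$, for $1\le k\le4$. The vector $\phi_{l,k}$ has exactly $k$ occupied qubits, so different values of $k$ may be treated separately. Orthogonality of the characters of $\mathbb Z_3$ gives
\[
\langle\phi_{l,1},D\phi_{l',1}\rangle=(3\varrho^2-1)\delta_{ll'},\qquad\langle\phi_{l,2},D\phi_{l',2}\rangle=6\varrho^4\delta_{ll'},
\]
and $3\varrho^2>1$. For $k\ge3$, at most one input is occupied in every configuration that occurs, so $D\ge k-2\ge1$ on these configurations. This proves the claim.

By Lemma \ref{lem:penalty}, there are $L$ and $c\in(0,1]$ such that
\[
\hat h_g=D+L(1-Q)\ge c\,(1-\proj{\mathbf 0})
\]
on the six qubits of $g$. Fix $t_0>0$ so small that $p=t_0^2/(1+t_0^2)$ satisfies $4\sqrt p<c$, and set
\[
h_g=(1-\sn_{(g,*)})\,\hat h_g+\frac{cp}{2}\,\sn_{(g,*)}.
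\]
This interaction is invariant under left translations, has finite range, and satisfies \eqref{eq:form} with $c_0=cp/2$.

\subsubsection{The perturbation}

Fix $n\ge2$. For a word $w$ of length $1\le|w|\le n$ with last letter $a_l$, consider the qubit $q(w)=(w,l)$. Define amplitudes by $t_{a_j}=t_0$ and $t_{wa_j}=\varrho z^{lj}t_w$, so that $|t_w|=\varrho^{|w|-1}t_0$. Let $u_w$ be a unitary on $q(w)$ that maps $\ket0$ to the normalization of $\varphi(t_w)$, chosen with $\|u_w-1\|\le|t_w|$. Put
\[
\Omega'=\Big(\prod_wu_w\Big)\Omega,\qquad B_w=u_w\sn_{q(w)}u_w^*-\sn_{q(w)},\qquad B=\sum_{|w|=1}B_w.
\]
Note that $\|B_w\|\le\min\{\sqrt p,|t_w|\}$. Define modified terms by
\[
\hat h_w'=\hat h_w+\sum_jB_{wa_j}-B_w\quad\text{if }1\le|w|<n,\qquad\hat h_w'=u_w\hat h_wu_w^*\quad\text{if }|w|=n,
\]
and $\hat h_g'=\hat h_g$ for all other $g\ne o$.

Each $\hat h_g'$ with $g\neq o$ is non-negative and annihilates $\Omega'$. If $g$ is not a word of length at most $n$, none of its six qubits is rotated, and the claim is clear. If $|w|=n$, only the qubit $q(w)$ is rotated, and the claim is again clear. Now let $1\le|w|<n$. On the six qubits of $w$, the vector $\Omega'$ is proportional to $\phi_l(t_w)\in S$. Also, $D+\sum_jB_{wa_j}-B_w$ is a signed sum of one-qubit projections that all annihilate $\Omega'$. So $\hat h_w'\Omega'=0$. Since $\|\hat h'_w-\hat h_w\|\le4\sqrt p<c$, the second eigenvalue of $\hat h_w'$ is positive. Its lowest eigenvalue is therefore zero.

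The perturbation is
\[
W=\sum_{|w|=n}\big(B_w+\hat h_w'-\hat h_w\big).
\]
It is an interaction with terms on the sets $\{w,wa_0,wa_1,wa_2\}$. Each term has norm $O(\varrho^n)$, and each site lies in at most four of these sets. Hence $\|W\|_1\to0$ as $n\to\infty$.

\subsubsection{The level crossing}

On the Hilbert space of the qubits other than the switches, telescoping gives
\[
Y:=\sum_{g\ne o}\hat h_g+W=\sum_{g\ne o}\hat h_g'+B\ \ge\ B.
\]
Let $E_*=\inf\spec Y$. Then $E_*\le\langle\Omega',B\Omega'\rangle=-3p$. The qubits $q(w)$ with $|w|=1$ are the three outputs of $o$, and so
\[
Y+\frac3c\,\hat h_o\ge B+\sum_{|w|=1}\sn_{q(w)}\ge0.
\]
It follows that
\[
Y+\hat h_o=\Big(1-\frac c3\Big)Y+\frac c3\Big(Y+\frac3c\,\hat h_o\Big)\ge\Big(1-\frac c3\Big)E_*\ge E_*+cp.
\]
When all switches are in the state $\ket0$, the operator $H_0+W$ acts as $Y+\hat h_o$. When only the switch at $o$ is in the state $\ket1$, it acts as $Y+cp/2$, whose spectrum starts strictly lower. Thus $H_0+W$ has no ground state with all switches in the state $\ket0$.

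Suppose that $\gap(H_0+\sigma W)>0$ for all $\sigma\in[0,1]$. The ground state is then simple and continuous in $\sigma$. Each $\sn_{(g,*)}$ commutes with $H_0+\sigma W$, so its expectation is $0$ or $1$. By continuity it keeps its initial value $0$, which is a contradiction at $\sigma=1$. Hence $\gap(H_0+\sigma W)=0$ for some $\sigma\in(0,1]$.

Finally, enumerate the nonzero rationals as $s_1,s_2,\dots$. By what we have shown, there are finitely supported interactions $W_i$, of a common finite range, with $\|W_i\|_1\le|s_i|$ and $\gap(H_0+W_i)=0$. Translate them so that the unions $\Lambda_i$ of their supports are pairwise disjoint, and put $\Phi=\sum_iW_i/s_i$. Then $\|\Phi\|_1\le1$, and $H(\Lambda_i,s_i)=H_0+W_i$ has gap zero. \qed

\end{document}
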